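\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Uniqueness, spin-parity, and nodes of bright solitons\\ in spin-orbit-coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain exact results for the bright solitons of a one-dimensional condensate with Raman-induced spin-orbit coupling, at arbitrary strengths of the coupling and of the attraction. At each chemical potential the soliton of least action is proved to be unique, real, of spin-parity $-1$, and free of accidental zero modes. These solitons form a single analytic family that contains every ground state. Their two components have either one node in total or infinitely many, and the threshold chemical potential is explicit. At fixed atom number the ground state is unique and analytic in the parameters, except possibly at a discrete set of interaction strengths. A least-action soliton moving at any nonzero velocity has no node at all.
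\end{abstract}
\maketitle

\section{Introduction}

The ground state of a one-dimensional Bose-Einstein condensate (BEC) with attractive interactions is a bright soliton \cite{Khaykovich,Strecker}. For a single component, its properties can be read off from the sech solution of the Gross-Pitaevskii equation (GPE). It is unique up to phase and position, it has no node, and it varies smoothly with the atom number.

Spin-orbit coupling (SOC), which can be generated with Raman lasers \cite{Lin}, removes both the explicit solution and the no-node theorem \cite{CWu}. Xu, Zhang, and Wu \cite{Xu} computed the ground states of this system by imaginary-time evolution and with trial functions. The solitons they found were real, had nodes, and had spin-parity $-1$. They explained the last property by continuity from zero SOC, which presumes that no symmetry-breaking transition intervenes. Achilleos \emph{et al.} \cite{Achilleos} constructed zero-momentum, plane-wave, and stripe solitons of small amplitude by a multiscale expansion, and counted their negative modes numerically. Numerical and variational studies of related models followed \cite{Salasnich,Kartashov,Tononi}. There are rigorous results on trapped ground states \cite{Bao} and on the existence of small solitons in two dimensions \cite{Inui}. We know of no proof of the symmetry or the uniqueness of the one-dimensional soliton.

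In this work we establish its structure for all parameters, without expansions or numerics. We prove the symmetry observed in Ref.~\cite{Xu}. Our main result goes further: at each chemical potential there is exactly one soliton of least action, and its only zero modes are those of phase and position. All ground states therefore lie on one analytic family, from which no other stationary soliton bifurcates.

We also count the nodes exactly. A stationary ground state has either one node or infinitely many, and all of them disappear at any nonzero velocity. One question is answered only in part. At fixed atom number we cannot exclude, for all parameters, a singularity along the family. We confine such events to a discrete set and rule them out in several regimes.

Two of our tools adapt known ideas. Taking the modulus of a Fourier transform to deduce symmetry was developed for scalar equations by Lenzmann, Sok, and collaborators \cite{Lenzmann,Bugiera}. Cutting a minimizer in half and invoking unique continuation goes back to Lopes \cite{Lopes}, who used it to prove symmetry. Here we join the halves of two different minimizers.

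\section{Model equation}

We use the dimensionless GPE of Ref.~\cite{Xu},
\begin{equation}
i\partial_t\Phi=\big[-\tfrac12\partial_x^2+i\alpha\sigma_y\partial_x+\sigma_z-\gamma\Phi^\dagger\Phi\big]\Phi ,\qquad \int\Phi^\dagger\Phi\,dx=1,
\end{equation}
with $\gamma>0$ and, without loss of generality, $\alpha>0$. A soliton of velocity $v$ has the form $\sqrt\gamma\,\Phi=U(x-vt)e^{i(vx-v^2t/2+\omega t)}$, where $U=(U_1,U_2)^T$ has squared $L^2$ norm $\|U\|^2=\gamma$ and
\begin{equation}\label{gp}
(H_v+\omega)U=\rho U,\qquad \rho=U^\dagger U,\qquad
H_v=-\tfrac12\partial_x^2+\alpha\sigma_y(i\partial_x-v)+\sigma_z .
\end{equation}
The chemical potential is $-\omega$. We define momentum amplitudes $p_\pm$ by
$U_\pm\equiv(U_2\pm iU_1)/\sqrt2=\int p_\pm(k)e^{ikx}dk$. On them $H_v$ acts as
\begin{equation}
h(k)=\begin{pmatrix}k^2/2-\alpha(k+v)&-1\\-1&k^2/2+\alpha(k+v)\end{pmatrix}.
\end{equation}
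Let $-\omega_0$ be the bottom of its spectrum. We always take $\omega>\omega_0$, so that solutions in the Sobolev space $H^1$ are smooth and decay exponentially. At $v=0$ one has $\omega_0=1$ for $\alpha\le1$ and $\omega_0=\omega_*$ for $\alpha\ge1$, where
\begin{equation}
\omega_*=\tfrac12(\alpha^2+\alpha^{-2}).
\end{equation}

Put $I[U]=\int\rho^2dx$ and $Q_\omega[U]=\langle U,(H_v+\omega)U\rangle$. The form $Q_\omega$ is equivalent to the squared $H^1$ norm. A \emph{ground state} minimizes $E[U]=\langle U,H_vU\rangle-I[U]/2$ at $\|U\|^2=\gamma$, and we call the infimum $e(\gamma)$. A \emph{fundamental soliton} at $\omega$ is a minimizer of
\begin{equation}\label{d}
d(\omega)=\inf_{U\ne0}\frac{Q_\omega[U]^2}{2I[U]}=\inf_{U\ne0}\max_{t>0}\big(E[tU]+\omega\|tU\|^2\big),
\end{equation}
normalized so that $Q_\omega=I=2d$. It solves Eq.~(\ref{gp}) and has the least action $E+\omega\|U\|^2$ among nonzero solutions. Both minimizations run over all complex $H^1$ spinors. We need three preliminary facts, valid for every $v$.

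(a) \emph{Every minimizing sequence for Eq.~(\ref{d}) with $I[U_n]=1$, shifted so that its density peaks at $x=0$, has a subsequence converging in $H^1$.} The sequence is bounded in $H^1$, and $1\le\rho_n(0)\|U_n\|^2$. A subsequence thus converges weakly and locally uniformly to some $U\neq0$. With $t=I[U]$, the Brezis-Lieb lemma \cite{BL} gives $I[U_n-U]\to1-t$. Hence
\[
\sqrt{2d}=Q_\omega[U]+\lim Q_\omega[U_n-U]\ge\sqrt{2d}\,\big(\sqrt t+\sqrt{1-t}\,\big).
\]
This forces $t=1$ and $Q_\omega[U_n-U]\to0$.

(b) \emph{Ground states exist for every $\gamma$. They are exactly the fundamental solitons at those $\omega$ which minimize $d(\omega)-\omega\gamma$.} The scalar analog is in Ref.~\cite{Dovetta}. Rescaling a fundamental soliton to squared norm $\gamma$ shows that $e(\gamma)+\omega\gamma\le d(\omega)$, with equality only if that soliton is itself a ground state.

Conversely, let $U_n$ be a minimizing sequence for $E$. It is bounded in $H^1$ because $I\le\gamma^{3/2}\|U'\|$. Also $e<-\omega_0\gamma$, because a packet of large width $\ell$ at the band minimum costs $O(\ell^{-2})$ and gains an amount of order $\ell^{-1}$. Define $\omega_n$ by $Q_{\omega_n}[U_n]=I[U_n]$. Then $\omega_n\gamma=\langle U_n,H_vU_n\rangle-2E[U_n]\ge-\omega_0\gamma-2E[U_n]$, so a subsequence tends to some $\omega>\omega_0$. Along it $Q_\omega^2/2I\to e+\omega\gamma\le d(\omega)$. Equality follows, and by (a) a shifted subsequence converges to a ground state that is fundamental at $\omega$. A constant sequence covers any given ground state.

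(c) \emph{A fundamental soliton has $\rho>0$ everywhere.} If $U(x_0)=0$, its restriction to $x<x_0$ is in $H^1$, and it has $Q_\omega=I$ by Eq.~(\ref{gp}). A nonzero solution of an ordinary differential equation cannot vanish on a half-line, so this restriction has $0<I<2d$. That contradicts Eq.~(\ref{d}).

\section{Stationary bright solitons}

We now set $v=0$. The spin-parity operator is $\mathcal P=P\sigma_z$, where $P$ is the spatial reflection \cite{Xu}. Our main result is the following.

\medskip\noindent\textbf{Result 1.} \emph{For every $\alpha>0$ and $\omega>\omega_0$ there is exactly one fundamental soliton $U_\omega$, up to phase and translation. It can be chosen real, with $p_\pm(k)>0$ for all $k$ and $\mathcal PU_\omega=-U_\omega$. Every ground state, at any $\gamma>0$, is one of the $U_\omega$.}\medskip

The first step is a no-node theorem in momentum space, which holds for every $v$. We have
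\[
I=2\pi\int|\hat\rho(q)|^2dq,\qquad \hat\rho(q)=\sum_{j=\pm}\int p_j(k+q)p_j^*(k)\,dk .
\]
Replacing $p_\pm$ by $|p_\pm|$ cannot decrease $I$. It cannot increase $Q_\omega$, since the off-diagonal entries of $h$ are negative. For a fundamental soliton both are therefore unchanged, and the new spinor is also fundamental. The old and new amplitudes are continuous, because each pair obeys
\begin{equation}\label{mom}
p=(h+\omega)^{-1}(\hat\rho*p).
\end{equation}
All entries of $(h+\omega)^{-1}$ are positive. For the new spinor $\hat\rho\geq0$, and $\hat\rho>0$ on some interval $(-\delta,\delta)$. If one amplitude is positive at $k_0$, Eq.~(\ref{mom}) makes both positive on $(k_0-\delta,k_0+\delta)$. Thus $|p_\pm|>0$ everywhere.

Since $Q_\omega$ was unchanged, $p_+$ and $p_-$ share one continuous phase $\vartheta(k)$. Since $I$ was unchanged, $\vartheta(k+q)-\vartheta(k)$ is independent of $k$ for every $q$. So $\vartheta$ is affine, and a phase factor and a translation make $p_\pm>0$. We call such a soliton \emph{centered}. It satisfies
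\begin{equation}\label{PT}
U_1(-x)=-U_1^*(x),\qquad U_2(-x)=U_2^*(x),
\end{equation}
as well as $U_2(0)>0$ and $\rho(x)<\rho(0)$ for $x\ne0$. Moreover every fundamental soliton, centered or not, has $\int U_2\,dx\ne0$.

The second step is reality. Write a centered soliton as $U=A+iB$ with real $A$ and $B$. The operator $H_0$ is real, so Eq.~(\ref{d}) and the triangle inequality give
\[
Q_\omega[U]=Q_\omega[A]+Q_\omega[B]\ge\sqrt{2d}\big(I[A]^{1/2}+I[B]^{1/2}\big)\ge\sqrt{2d}\,I[U]^{1/2}=Q_\omega[U].
\]
If $B\neq0$, it is thus a multiple of a fundamental soliton. But $B_2$ is odd by Eq.~(\ref{PT}), so $\int B_2\,dx=0$, which is impossible. Hence $U$ is real, with $U_1$ odd and $U_2$ even.

The last step is uniqueness. Let $U$ and $V$ be centered fundamental solitons at the same $\omega$. Their up components vanish at $x=0$, so $U(0)=cV(0)$ with $c>0$. The spinor $W$ that equals $U$ for $x<0$ and $cV$ for $x>0$ is then in $H^1$. By spin-parity, each half-line carries half of $Q_\omega$ and half of $I$, for $U$ and for $V$. Therefore $Q_\omega[W]=(1+c^2)d$ and $I[W]=(1+c^4)d$, which gives
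\begin{equation}
\frac{Q_\omega[W]^2}{2I[W]}=d\left[1-\frac{(1-c^2)^2}{2(1+c^4)}\right].
\end{equation}
Equation~(\ref{d}) forces $c=1$. Then $W$ is fundamental and solves Eq.~(\ref{gp}) on the whole line. It agrees with $U$ on one half-line and with $V$ on the other, so $U=W=V$. Together with (b), this proves Result 1.

In particular, a plane-wave soliton, which breaks spin-parity, is never a ground state. The conclusion extends to unequal interactions. If the attraction between $U_+$ and $U_-$ exceeds their common self-attraction, $E$ acquires a positive multiple of $\int(|U_+|^2-|U_-|^2)^2dx$. This term vanishes on real spinors, so the ground states are unchanged.

We turn to the fluctuations around $U=U_\omega$. The second variation of the action is
\begin{equation}
K[w]=\langle w,L_-w\rangle-2\int(\mathrm{Re}\,U^\dagger w)^2dx,\qquad L_-=H_0+\omega-\rho .
\end{equation}
Imaginary perturbations are governed by $L_-$, and real ones by $L_+=L_--2UU^T$.

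\medskip\noindent\textbf{Result 2.} \emph{For every $\alpha>0$ and $\omega>\omega_0$, $L_-$ is nonnegative and its kernel is spanned by $U$. The operator $L_+$ has exactly one negative eigenvalue, and its kernel is spanned by $U'$. The soliton $U_\omega\in H^1$ is real analytic in $(\alpha,\omega)$.}\medskip

Write the momentum amplitudes of $w$ as $t_j(k)p_j(k)$, and set $D_qt_j(k)=t_j(k+q)-t_j(k)$. Let $\langle\cdot\rangle_q$ be the average over $(j,k)$ with probability density $p_j(k+q)p_j(k)/\hat\rho(q)$. Eliminating the diagonal of $h+\omega$ with Eq.~(\ref{mom}), we get
\[
\langle w,L_-w\rangle=2\pi\int p_+p_-|t_+-t_-|^2dk+\pi\int\hat\rho(q)^2\langle|D_qt|^2\rangle_q\,dq .
\]
This is nonnegative and vanishes only if $t_+=t_-$ is constant, which settles $L_-$.

The operator $L_+$ commutes with $\mathcal P$, so we treat the two sectors separately. For real $w$ with $\mathcal Pw=w$, the $t_j$ are purely imaginary. The momentum amplitude of $2\,\mathrm{Re}\,U^\dagger w$ is then $\hat\rho(q)\langle D_qt\rangle_q$, and
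\begin{equation}\label{var}
K[w]=2\pi\int p_+p_-|t_+-t_-|^2dk+\pi\int\hat\rho(q)^2\Big[\langle|D_qt|^2\rangle_q-|\langle D_qt\rangle_q|^2\Big]dq .
\end{equation}
The bracket is a variance, so $K[w]\ge0$. Equality requires $t_+=t_-$ and, for almost every $q$, that $D_qt$ be independent of $k$. Then $t$ is affine, so $w$ is a real combination of $iU$ and $U'$. As $w$ is real, it is a multiple of $U'$.

Now let $w$ be real with $\mathcal Pw=-w$, so that $w_1(0)=0$. If also $w_2(0)=0$, then $\mathrm{sgn}(x)w$ is in $H^1$, has spin-parity $+1$, and has the same value of $K$. Hence $K\ge0$ on the hyperplane $w_2(0)=0$ of this sector. Since $K[U]=-2I<0$, there is exactly one negative eigenvalue.

Suppose that $L_+w=0$ in this sector, and put $a=w_2(0)/U_2(0)$. Then $0\le K[w-aU]=-2a^2I$, so $a=0$ and $K[\mathrm{sgn}(x)w]=0$. By Eq.~(\ref{var}), $w=cU'$ on $x>0$ for some constant $c$. Both sides solve the same linear differential equation, so they agree everywhere. Their spin-parities are opposite, and hence $w=0$.

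For analyticity, consider the equation $U=(H_v+\omega)^{-1}\rho U$ in the real space of $H^1$ spinors obeying Eq.~(\ref{PT}). Its linearization at $U_\omega$ and $v=0$ is the identity plus a compact operator. It is injective, because no nonzero real combination of $iU$ and $U'$ obeys Eq.~(\ref{PT}). The implicit function theorem gives a locally unique solution that is analytic in $(\alpha,\omega,v)$. Centered fundamental solitons with parameters tending to $(\alpha,\omega,0)$ form a minimizing sequence for the limiting problem. By (a) and Result 1 they converge to $U_\omega$, so they eventually coincide with this local solution. This proves Result 2.

We next count the nodes.

\medskip\noindent\textbf{Result 3.} \emph{If $\omega\le\omega_*$, which requires $\alpha<1$, then $U_2>|U_1|$ everywhere, $U_1$ vanishes only at $x=0$, and $\ln\rho$ is strictly concave. If $\omega>\omega_*$, then $U_1$ and $U_2$ have infinitely many nodes, which are simple and alternate.}\medskip

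We identify a real spinor $w$ with the complex function $w_2+iw_1$. The soliton becomes a solution of $-\frac12\psi''+i\alpha\psi'+\omega\psi-\psi^*=\rho\psi$. By (c) we may write $\psi=\sqrt\rho\,e^{i\theta}$, with $\theta$ odd. Define $b=-\rho'/2\rho$ and $\kappa=\theta'$. The first integral of the equation, its imaginary part, and its real part give
\begin{align}
b^2+\kappa^2&=2\omega-2\cos2\theta-\rho,\label{first}\\
\kappa'&=2\sin2\theta-2b(\alpha-\kappa),\label{kap}\\
b'&=\rho+2\kappa(\alpha-\kappa).\label{bb}
\end{align}
Thus $b$, $\kappa$, $\kappa'$, and $\kappa''$ are bounded. Equation~(\ref{kap}) is equivalent to $[\rho(\alpha-\kappa)]'=-2\rho\sin2\theta$. Differentiating Eq.~(\ref{kap}) and using Eq.~(\ref{bb}) gives
\begin{equation}\label{kap2}
-\frac{(\rho\kappa')'}{2\rho}+\mathcal V\kappa=\rho(\alpha-\kappa),\qquad \mathcal V=2\cos2\theta-2(\alpha-\kappa)^2 .
\end{equation}
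For $w=u\psi$ with $u=f+ig$ one finds $L_-w=[-\frac12u''+bu'+i(\alpha-\kappa)u'+2ige^{-2i\theta}]\psi$. Integration by parts with Eq.~(\ref{kap}) then yields, for real Lipschitz $f$ and $g$,
\begin{equation}\label{polar}
\langle w,L_-w\rangle=\int\rho\Big\{\tfrac12\big[f'+2(\alpha-\kappa)g\big]^2+\tfrac12g'^2+\mathcal Vg^2\Big\}dx .
\end{equation}

Choose $g=\min(\kappa,0)$ and $f'=-2(\alpha-\kappa)g$. By Eq.~(\ref{kap2}), the right side of Eq.~(\ref{polar}) equals $\int\rho^2(\alpha-\kappa)g\,dx$. This is negative unless $g=0$. Since $L_-\ge0$, we conclude that $\kappa\ge0$. At a zero of $\kappa$ we would have $\kappa'=0$ and $\kappa''=-2\alpha\rho<0$, which is impossible. So $\kappa>0$, and the spinor $U=\sqrt\rho\,(\sin\theta,\cos\theta)^T$ rotates strictly monotonically.

If $\theta$ has a finite limit $\theta_\infty$ as $x\to\infty$, then $\kappa$ and $\kappa'$ tend to zero, because their derivatives are bounded. Equations~(\ref{kap}) and (\ref{first}) then give
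\begin{equation}\label{limit}
\alpha\,b(\infty)=\sin2\theta_\infty,\qquad(\cos2\theta_\infty-\alpha^2)^2=2\alpha^2(\omega_*-\omega).
\end{equation}
For $\omega>\omega_*$ this cannot hold, so $\theta\to\infty$. That proves the second half of Result 3.

For $\omega\le\omega_*$ we use the components $(U_2\pm U_1)/\sqrt2$. With $T=\omega-\frac12\partial_x^2$, the resolvent is
\begin{equation}\label{green}
(H_0+\omega)^{-1}=\frac{4}{(\lambda_+^2-\partial_x^2)(\lambda_-^2-\partial_x^2)}\begin{pmatrix}T&1-\alpha\partial_x\\1+\alpha\partial_x&T\end{pmatrix},
\end{equation}
where $\lambda_\pm^2=2(\omega-\alpha^2)\pm2\alpha\sqrt{2(\omega_*-\omega)}$. These are the roots of $(\omega-\lambda^2/2)^2=1-\alpha^2\lambda^2$. They are positive, and they satisfy $\lambda_-^2<2\omega$ and $\alpha\lambda_-\le1$. The operators $T(\lambda_-^2-\partial_x^2)^{-1}$ and $(1\pm\alpha\partial_x)(\lambda_-^2-\partial_x^2)^{-1}$ therefore have the nonnegative kernels
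\[
\tfrac12\delta(x)+\big(\omega-\tfrac12\lambda_-^2\big)\frac{e^{-\lambda_-|x|}}{2\lambda_-},\qquad
(1\mp\alpha\lambda_-\,\mathrm{sgn}\,x)\frac{e^{-\lambda_-|x|}}{2\lambda_-}.
\]
The remaining factor $(\lambda_+^2-\partial_x^2)^{-1}$ makes every entry of the kernel of Eq.~(\ref{green}) strictly positive.

The operator $M=\sqrt\rho\,(H_0+\omega)^{-1}\sqrt\rho$ obeys $M\le1$, since $L_-\ge0$, and it fixes $\phi=\sqrt\rho\,U$. If the components of $\phi$ took both signs, their moduli would give $\langle|\phi|,M|\phi|\rangle>\|\phi\|^2$. Hence $\phi\ge0$, and then $\phi=M\phi>0$. This says that $U_2>|U_1|$, or $|\theta|<\pi/4$. For $x\geq0$ it follows that $\rho(\alpha-\kappa)=2\int_x^\infty\rho\sin2\theta\,dx>0$. As $\kappa$ is even,
\begin{equation}\label{slow}
0<\kappa<\alpha\qquad(\omega\le\omega_*).
\end{equation}
Equation~(\ref{bb}) gives $b'>0$, which completes the proof of Result 3.

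The profiles displayed in Ref.~\cite{Xu} have $\alpha=1$ and $2$, so both belong to the regime with infinitely many nodes. They differ in how many of the nodes are visible within the envelope.

Finally we fix $\gamma$ instead of $\omega$ and ask whether there is a phase transition. The computed spin polarization in Ref.~\cite{Xu} suggested that there is none. Result 1 already excludes any change of symmetry. We can say more.

\medskip\noindent\textbf{Result 4.} \emph{(i) There is a threshold $\gamma_c(\alpha)$ such that ground states have one node for $\gamma<\gamma_c$ and infinitely many for $\gamma>\gamma_c$. For $\alpha\geq1$ it is zero. For $\alpha<1$,}
\begin{equation}\label{gc}
\Gamma\le\gamma_c\le4\Gamma,\qquad\Gamma=(1-\alpha^2)\sqrt{\alpha^{-2}-\alpha^2}.
\end{equation}
\emph{(ii) There is a set $Z_\alpha$ with no accumulation point in $(0,\infty)$ such that, for $\gamma\notin Z_\alpha$, the centered ground state is unique and locally analytic in $(\alpha,\gamma)$.}

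\noindent\emph{(iii) There are constants $\gamma_0,\alpha_0>0$ such that $Z_\alpha$ contains no $\gamma<\gamma_c$ and no $\gamma>\gamma_0$, and is empty for $\alpha<\alpha_0$.}\medskip

The proof rests on the slope of $N(\omega)=\|U_\omega\|^2$. We first show that the Vakhitov-Kolokolov condition \cite{VK}, $dN/d\omega>0$, holds for all $\omega\le\omega_*$. Let $w=(f+ig)\psi$ be smooth, compactly supported, and orthogonal to $U$. Put
\[
\Sigma=2\int_{-\infty}^x\rho f\,dx,\qquad g=-\kappa\xi,\qquad m=\kappa(\alpha-\kappa).
\]
Then $\Sigma$ has compact support. Equations~(\ref{kap2}) and (\ref{bb}) give, respectively,
\begin{align*}
\int\rho\big(\tfrac12g'^2+\mathcal Vg^2\big)dx&=\int\big(\tfrac12\rho\kappa^2\xi'^2+m\rho^2\xi^2\big)dx,\\
-2\int\rho^2f^2dx=\int(\rho f'\Sigma-b\Sigma\Sigma')\,dx&=\int\big(\rho f'\Sigma+\tfrac12\rho\Sigma^2+m\Sigma^2\big)dx .
\end{align*}
Combining these with Eq.~(\ref{polar}), we obtain
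\begin{equation}\label{sos}
K[w]=\int\Big[\tfrac12\rho(f'-2m\xi+\Sigma)^2+\tfrac12\rho\kappa^2\xi'^2+m(\Sigma+\rho\xi)^2\Big]dx .
\end{equation}
For $\omega\le\omega_*$ we have $m>0$ by Eq.~(\ref{slow}). By approximation and Fatou's lemma, the right side is then a lower bound on $K[w]$ for every real $w\in H^1$ orthogonal to $U$. It vanishes only if $\xi$ is constant and $\Sigma=-\rho\xi$, that is, only if $w=-\xi U'$.

Now $z=\partial_\omega U_\omega$ solves $L_+z=-U$. With $a=(2N)^{-1}dN/d\omega$, the spinor $z-aU$ is orthogonal to $U$ and has spin-parity $-1$. It is nonzero, since $L_+U=-2\rho U$ is not proportional to $U$. Thus $0<K[z-aU]=aN-2a^2I$, and $a>0$ as claimed.

The slope is also positive when $\nu=\sqrt{2\omega-\alpha^2}$ exceeds a constant $\nu_0$ independent of $\alpha$. To see this, put $\psi=\nu e^{i\alpha x}\varphi(y)$ with $y=\nu x$. Then
\[
\frac{Q_\omega}{\nu^3}=\int\Big[\tfrac12|\varphi_y|^2+\tfrac12|\varphi|^2-\nu^{-2}\,\mathrm{Re}\big(e^{2i\alpha y/\nu}\varphi^2\big)\Big]dy,\qquad\frac{I}{\nu^3}=\int|\varphi|^4dy .
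\]
Along any sequence with $\nu\to\infty$ and arbitrary $\alpha$, the functions $\varphi$ form a minimizing sequence for the scalar problem without the $\nu^{-2}$ term. They peak at $y=0$, where they are positive, so the argument of (a) gives $\varphi\to\mathrm{sech}\,y$ in $H^1$. The rescaled $L_+$ converges in norm, as a map $H^1\to H^{-1}$, to the scalar linearization. The kernel of the latter is spanned by $i\,\mathrm{sech}$ and $\mathrm{sech}'$ \cite{Weinstein}, so it is invertible on functions with $w(-y)=w^*(y)$. Hence $\nu\,dN/d\omega=-2\nu\langle U,L_+^{-1}U\rangle$ tends to its scalar value $2$, and $\nu_0$ exists.

Next, let ground states at $\gamma<\gamma'$ have parameters $\omega$ and $\omega'$. Adding the two inequalities implied by (b) gives $(\omega'-\omega)(\gamma'-\gamma)\ge0$. Since $N(\omega)\ne N(\omega')$, we get $\omega<\omega'$. This ordering and Result 3 define $\gamma_c$, which vanishes for $\alpha\ge1$ because $\omega_0=\omega_*$.

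For $\alpha<1$, let $\lambda=\sqrt{\alpha^{-2}-\alpha^2}$ be the common value of $\lambda_\pm$ at $\omega_*$. Let $G(\omega)$ be the down-down entry of the kernel of $(H_0+\omega)^{-1}$ at coinciding points. It decreases with $\omega$, and
\[
G(\omega_*)=\int\frac{dk}{2\pi}\,\frac{2k^2+4\omega_*+4}{(k^2+\lambda^2)^2}=\frac1\Gamma .
\]
The Cauchy-Schwarz inequality gives $\rho(0)=U_2(0)^2\le GQ_\omega=GI\le G\rho(0)N$. So $N\ge\Gamma$ for $\omega\ge\omega_*$, and $\gamma_c\ge\Gamma$.

Since $N$ increases up to $\omega_*$, we also have $\gamma_c\le N(\omega_*)$. At $\omega_*$, Eq.~(\ref{limit}) gives $\cos2\theta_\infty=\alpha^2$, $b(\infty)=\lambda$, and $2\theta_\infty\ge\sin2\theta_\infty=\alpha\lambda$. At the maximum of $\kappa$ on $x\geq0$, Eqs.~(\ref{kap}) and (\ref{slow}) give $\alpha b\ge\sin2\theta$. There Eq.~(\ref{first}) yields $\alpha^2\kappa^2\le(\cos2\theta-\alpha^2)^2\le(1-\alpha^2)^2$. Integrating Eq.~(\ref{bb}) over $x>0$, we find
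\[
\tfrac12N(\omega_*)=\lambda-2\int_0^{\theta_\infty}(\alpha-\kappa)\,d\theta\le\lambda-\lambda\max(0,2\alpha^2-1)\le2\Gamma .
\]
This proves (i).

For (ii) we use analyticity, as was done for a scalar equation in Ref.~\cite{Lewin}. Let $Z_\alpha$ consist of those $\gamma$ with several centered ground states, or with one at which $dN/d\omega=0$. For each such $\gamma$, Rolle's theorem places a zero of $dN/d\omega$ in the closed interval spanned by its values of $\omega$. By the ordering above, these intervals are disjoint, and they stay in a compact subset of $(\omega_0,\infty)$ when $\gamma$ stays in a compact subset of $(0,\infty)$. The function $N$ is analytic and takes every positive value, so it has finitely many critical points there. Hence $Z_\alpha$ is locally finite.

If $\gamma\notin Z_\alpha$, the compactness in (b) shows that centered ground states at nearby $(\alpha,\gamma)$ are close to the given one, and so are their values of $\omega$. They are thus given by the analytic local solution $\omega(\alpha,\gamma)$ of $N=\gamma$. This proves (ii).

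For (iii), the range $\gamma<\gamma_c$ has $\omega\le\omega_*$, where the slope is positive. The trial state $U_+=\frac\gamma2e^{i\alpha x}\mathrm{sech}(\gamma x/2)$, $U_-=0$ shows that every ground state has $\omega>-e/\gamma\ge\alpha^2/2+\gamma^2/24$. Hence $\nu>\nu_0$ whenever $\gamma>\gamma_0\equiv\sqrt{12}\,\nu_0$. Lastly, $\omega\ge\omega_*$ implies $\nu\ge1/\alpha$. For $\alpha<\alpha_0\equiv1/\nu_0$ the slope is therefore positive along the entire family. This completes the proof of Result 4.

The same argument shows that each $\gamma$ has only finitely many centered ground states. By the method of Cazenave and Lions \cite{CL}, the compactness in (b) and the conservation of energy and norm make the set of ground states stable in $H^1$. Its finitely many orbits are at positive distance from each other. Thus every ground state is orbitally stable, even for $\gamma\in Z_\alpha$.

\section{Moving bright solitons}

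Moving solitons were obtained in Ref.~\cite{Xu} as ground states of the comoving problem, Eq.~(\ref{gp}) with $v\ne0$. By (b) they exist at every velocity and are fundamental solitons. Their nodal structure differs sharply from that at rest.

\medskip\noindent\textbf{Result 5.} \emph{For $v\ne0$, every fundamental soliton obeys Eq.~(\ref{PT}) up to phase and translation, so both component densities are even. Its spin density $s=U^\dagger\sigma_yU=2\,\mathrm{Im}(U_1^*U_2)$ satisfies $v\,s(x)>0$ for all $x$. In particular, neither component has a node. For given $(\alpha,\omega)$ and small $|v|$, the centered soliton is unique and analytic in $v$, and it reduces to $U_\omega$ at $v=0$.}\medskip

The symmetry and the statement on small $|v|$ were obtained in the proofs of Results 1 and 2. For the sign of $s$ we take $v>0$, since complex conjugation reverses both $v$ and $s$. The integrand of $Q_\omega$ is
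\[
\tfrac12|U'|^2+\alpha\,\mathrm{Re}(U_1^*U_2'-U_2^*U_1')+U^\dagger(\sigma_z+\omega)U-\alpha vs .
\]
Only the last term changes under $U\to U^*$. Suppose that $s<0$ on some maximal interval. At each finite endpoint $s=0$, so $U^*=e^{i\chi}U$ there for some phase $\chi$. Replace $U$ by $U^*$ inside the interval, and by the matching $e^{i\chi}U$ beyond each finite endpoint. The new spinor is in $H^1$, has the same density, and has a smaller $Q_\omega$. This is impossible, so $s\ge0$.

Suppose now that $s(x_0)=0$, so that also $s'(x_0)=0$. Choose the overall phase so that $U=A+iB$ has $B(x_0)=0$. Then $A(x_0)\ne0$ by (c). Since $s=2(A_1B_2-A_2B_1)$, the vector $B'(x_0)$ is parallel to $A(x_0)$. The current $\mathrm{Im}(U^\dagger U')-\alpha s$ is constant by Eq.~(\ref{gp}) and vanishes at infinity, so $B'(x_0)$ is also perpendicular to $A(x_0)$. Hence $B'(x_0)=0$.

The imaginary part of Eq.~(\ref{gp}) now gives $B''=2\alpha v(A_2,-A_1)^T$ at $x_0$. Therefore
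\begin{equation}
s''(x_0)=-4\alpha v\rho(x_0)<0,
\end{equation}
which contradicts $s\ge0$. This proves Result 5.

A slowly moving soliton thus stays close to the stationary one and keeps its deep density minima, but none of them reaches zero. It cannot have a definite spin-parity, since that would force one component to vanish at the center.

\section{Conclusion}

We have proved that the least-action bright soliton of a spin-orbit-coupled BEC at rest is unique, real, of spin-parity $-1$, and nondegenerate, for every SOC strength and every chemical potential below the band. All stationary ground states belong to this one analytic family. They have a single node for $\omega\le\omega_*$ and infinitely many for $\omega>\omega_*$, while moving ground states have none.

These statements concern minimizers, and they do not classify excited solitons. We have not shown that $Z_\alpha$ is empty for every $\alpha$. That would follow from $dN/d\omega>0$ in the remaining range $\omega>\omega_*$, $\nu\le\nu_0$, where our proof that the coefficient $m$ in Eq.~(\ref{sos}) is positive does not apply. Uniqueness of the moving soliton beyond small velocities also remains open.

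\end{document}
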